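# A short counting proof of the cover-decomposition theorem for hypergraphs of bounded edge size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Pritchard, Rothvoß and Scott proved that a hypergraph with minimum degree $\delta$ and edges of size at most $R$ can be decomposed into $\delta/(\ln R+O(\ln\ln R))$ covers. We prove this by one elementary counting induction, without the local lemma, concentration inequalities or discrepancy theory. The proof treats all $R\ge 2$ and all $\delta$ at once, and gives the explicit denominator $\ln R+\ln\ln R+4$.

## 1. Introduction

Let $H=(V,\mathcal E)$ be a finite hypergraph, with repeated edges allowed. A *cover* is a family of edges whose union is $V$. The *cover-decomposition number* $\mathsf{cd}(H)$ is the largest number of covers into which $\mathcal E$ can be partitioned.

### Previous results

Suppose that every edge has size at most $R$ and every vertex has degree at least $\delta$. The main theorem of Bollobás, Pritchard, Rothvoß and Scott [1, Theorem 1] is

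$$
\mathsf{cd}(H)\ \ge\ \left\lfloor \frac{\delta}{\ln R+O(\ln\ln R)}\right\rfloor .
$$

(The rounding is implicit in [1]. It is necessary, as explained in Section 3.) They also show that this is asymptotically best possible when $R\to\infty$ and $\delta/\ln R\to\infty$. Earlier, Feige, Halldórsson, Kortsarz and Srinivasan [6] had proved the corresponding asymptotic bound for closed-neighbourhood hypergraphs of graphs. The theorem is still used in the above form in recent work [2], and I know of no published proof of the general case other than the original.

That proof has four parts.

1. The Lovász Local Lemma gives $\lfloor\delta/\ln(\mathrm eR\delta^2)\rfloor$ covers. This suffices when $\delta$ is polylogarithmic in $R$.
2. A second application of the local lemma, with Chernoff bounds, splits the edges into two families so that all degrees are roughly halved.
3. The splitting is repeated until the degrees are polylogarithmic in $R$, and the accumulated errors are estimated.
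4. Bounded $R$ is handled by a separate recursion, based on the Beck–Fiala theorem.

The purpose of parts 2–4 is to remove $\delta$ from the logarithm.

### What is new

We replace all four parts by one counting lemma, in which $\delta$ never enters the logarithm. The proof quotes no other result, and its conclusion is slightly sharper.

**Theorem.** *Let $R\ge2$. If every edge of $H$ has size at most $R$ and every vertex has degree at least $\delta\ge1$, then*

$$
\mathsf{cd}(H)\ \ge\ \left\lfloor\frac{\delta}{\ln R+\ln\ln R+4}\right\rfloor .
$$

We count $k$-colourings of the edges, imposing the demands "vertex $v$ sees colour $c$" one at a time. We show that each new demand destroys only a small fraction of the remaining colourings. This inductive scheme comes from the proof of the local lemma by Erdős and Lovász [4]. Its use in direct counting arguments was popularised by Rosenfeld [7] and by Wanless and Wood [8]. Keeping track of edge–colour pairs, rather than edges, is in the spirit of the lopsided local lemma [5].

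The step that I believe to be new is *detaching* one colour from an edge, which turns it into an independent choice. Detaching leaves the demands unchanged, so the induction hypothesis remains available however often we do it.

## 2. The proof

Put $\lambda=\ln R+\ln\ln R+4$ and $k=\lfloor\delta/\lambda\rfloor$. We may assume $k\ge1$. Let $\varepsilon=1/(2\lambda)$ and $x=\mathrm e^{1-\lambda}<1$. We need two facts about these numbers:

$$
\left(\frac{k-1+2\varepsilon}{k}\right)^{\delta}\le x
\qquad\text{and}\qquad
(1-x)^{-R}\le1+\varepsilon. \tag{1}
$$

The first holds because its left side is at most $\mathrm e^{-(1-2\varepsilon)\delta/k}\le \mathrm e^{-(1-2\varepsilon)\lambda}=x$. For the second, $\ln\ln R\le\ln R-1$ and $R\ge2$ give $2\lambda+1\le4\ln R+7\le\mathrm e^3\ln R$. Hence

$$
(1-x)^R\ \ge\ 1-Rx\ =\ 1-\frac1{\mathrm e^3\ln R}\ \ge\ 1-\frac1{2\lambda+1}\ =\ \frac1{1+\varepsilon}.
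$$

A *system* $S$ consists of finitely many disjoint *blocks*, each a set of at most $k$ *points*, and a finite list of *demands*, such that:

- each demand is a set of $\delta$ points, no two in the same block;
- each point lies in at most $R$ demands.

A *transversal* consists of exactly one point from each block. A set of points is *good* if it meets every demand. Let $N(S)$ be the number of good transversals. (A block may be empty, in which case $N(S)=0$.) Write $S-A$ for the system with the same blocks and with the demand $A$ removed from the list.

**Lemma.** *For every system $S$ and every demand $A$ of $S$, we have $N(S)\ge(1-x)\,N(S-A)$.*

**Proof of the Theorem from the Lemma.** Take one block $\{E\}\times\{1,\dots,k\}$ for each edge $E$, so that transversals are $k$-colourings of the edges. For each vertex $v$, fix a set $\mathcal E_v$ of $\delta$ edges containing $v$, and take the demand $\mathcal E_v\times\{c\}$ for each colour $c$. A point $(E,c)$ lies in at most $|E|\le R$ demands, so this is a system.

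Adding the $k|V|$ demands one at a time, we find at least $(1-x)^{k|V|}k^{|\mathcal E|}>0$ good transversals. In each of these colourings, all $k$ colour classes are covers. ∎

**Proof of the Lemma.** Let $S$ have $m\ge1$ demands, and assume the Lemma for all systems with fewer demands. For $m=1$ this assumption is vacuous.

Steps 1–3 concern an **arbitrary** system with $m-1$ demands. Let $N$ be its number of good transversals, and let $n_y$ be the number of these that contain the point $y$. Say that a transversal $T$ *needs* $y$ if $T$ is not good but $T+y$ is. Here $+$ and $-$ denote adding and removing a point.

**Step 1.** *For every point $y$, at most $\varepsilon N$ transversals need $y$.*

Delete the at most $R$ demands containing $y$, one at a time. By the induction hypothesis and (1), the number of good transversals grows to at most $(1-x)^{-R}N\le N+\varepsilon N$. The transversals that become good are exactly those that need $y$.

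**Step 2.** *For every point $y$, we have $kn_y\ge(1-\varepsilon)N$.*

Let $B$ be the block of $y$, and choose $z\in B$ with $n_z$ largest. Consider the $n_z$ good transversals $T$ containing $z$. If $T-z$ is good, then $T-z+y$ is a good transversal containing $y$, so this happens for at most $n_y$ of them. For each of the others, some demand meets $T$ only in $z$. That demand contains no other point of $B$, so $T-z+w$ needs $z$ for every $w\in B-z$.

This gives at least $(|B|-1)(n_z-n_y)$ distinct transversals that need $z$. By Step 1,

$$
N=\sum_{w\in B}n_w\ \le\ |B|\,n_y+(|B|-1)(n_z-n_y)\ \le\ kn_y+\varepsilon N .
$$

To *detach* a point $y$, remove it from its block and put it in a new block, together with $k-1$ new points that lie in no demand. The result is again a system, with the same demands.

**Step 3.** *After detaching a point $y$, there are at most $(k-1+2\varepsilon)N$ good transversals.*

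A transversal of the new system has the form $T+w$, where $T$ is an old transversal avoiding $y$, and $w$ is one of the $k$ points of the new block. If $T+w$ is good, then either $T$ is good, or $w=y$ and $T$ needs $y$. By Steps 1 and 2, the number of possibilities is at most

$$
k(N-n_y)+\varepsilon N\ \le\ (k-1+2\varepsilon)N .
$$

**Step 4.** *Conclusion.*

Let $M=N(S-A)-N(S)$. This is the number of good transversals of $S-A$ that avoid $A$. Starting from $S-A$, detach the $\delta$ points of $A$ one after another. Every system along the way has $m-1$ demands, so Step 3 applies each time.

Each of the $M$ transversals extends to $k^\delta$ good transversals of the final system, by choosing freely in the $\delta$ new blocks. All these extensions are distinct. Therefore

$$
k^\delta M\ \le\ (k-1+2\varepsilon)^\delta\,N(S-A).
$$

By (1), $M\le x\,N(S-A)$, as required. ∎

## 3. Remarks

**The dual form.** Exchanging vertices and edges gives the following statement. A hypergraph with maximum degree at most $\Delta$, where $\Delta\ge2$, and with all edges of size at least $k(\ln\Delta+\ln\ln\Delta+4)$ has a vertex $k$-colouring in which every edge contains every colour.

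**Rounding.** The floor cannot be omitted, either here or in [1]. Erdős [3] proved that there are $n$-uniform hypergraphs with $O(n^22^n)$ edges that are not 2-colourable. Their duals have $\delta=n$, $R=O(n^22^n)$ and $\mathsf{cd}=1$. The unrounded bound would be at least $(1-o(1))/\ln2$, which exceeds $1$ for large $n$.

**Algorithms.** The proof above establishes existence, together with a lower bound on the number of decompositions. It does not itself give a polynomial-time algorithm. For the bound of [1], such an algorithm is described there.
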